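# A separation theorem for optimal output consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of nonlinear agents must steer its outputs to the minimizer of a sum of private strongly convex costs. We prove that this is possible if and only if the links of infinite total weight form a strongly connected digraph and each agent, on its own, can be regulated to a commanded set point. The agents may be multivariable, uncertain and non-minimum-phase. Gradients are measured only at the actual outputs. The network may be unbalanced and may be disconnected for arbitrarily long periods. One explicit optimizer works in all cases, with no time-scale separation, small-gain condition or global information. The key estimate is that its trajectories have finite length, with a bound independent of both the plants and the network. A second protocol, which uses agent labels, covers merely convex costs.

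## 1. Introduction

Optimal output consensus has been solved for one class of agents and networks after another. The best results I know of fall into three groups.

**Agents.** Tang and Wang [1] treat uncertain single-input single-output minimum-phase systems in normal form. They need a fixed balanced digraph, bounds on its Laplacian spectrum, and gradients evaluated at virtual points. They leave multivariable agents and time-varying digraphs open. Zhang, Liu, Wang and Ji [2] allow fixed unbalanced digraphs and output feedback, with semiglobal convergence, again for a normal form.

**Measured gradients.** If gradients are available only at the actual outputs, the optimizer and the plants form a feedback loop. Liu, Qin, Hong and Jiang [3] close this loop using input-to-state stability and a small-gain condition. The recent work [4] also uses a small-gain argument. The usual alternative is to make the optimizer much slower than the plant [5, 6]. This has been avoided under a dominance inequality between plant and cost [7], or by using a dynamic model of the plant [8].

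**Networks.** Even without plants, gradient methods on time-varying digraphs normally assume uniform joint connectivity [9, 10]. Push-sum averaging tolerates communication gaps that grow logarithmically [11]. Cutting-plane consensus [12] needs no uniformity, but applying it to a sum of costs requires an extra variable for each agent.

This paper characterizes when the problem is solvable.

- Theorem 1 gives necessary and sufficient conditions, with no structural assumption on the agents. It reduces the problem exactly to single-agent regulation, including in the setting left open in [1].
- Theorem 2 bounds the length of the optimizer's trajectory, whatever the plants and links do.
- Theorem 3 gives exponential convergence for all positive gains, when tracking is exponential and connectivity is uniform.
- Theorem 4 removes strong convexity, all known constants and all knowledge of outgoing links, at the price of labels and longer messages.

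**Borrowed ideas.** With perfect tracking and balanced links, our optimizer reduces to a rescaled form of the algorithm of Kia, Cortés and Martínez [13]. Its conserved quantity and energy are related to zero-gradient-sum methods [14] and to Pang's interpretation of push-sum as dual ascent [15]. Dead zones and reference governors are classical devices. Finite-length theorems are known for linear consensus [16, 17] and for products of linear projections [18]. The relay in Section 7 is a continuous version of time-stamped flooding.

## 2. Setting and results

A curve on $[0,\infty)$ has *finite length* if it is locally absolutely continuous and its derivative is integrable. We write $s_+=\max(s,0)$.

### 2.1 The problem

**Agents.** Agent $i\in\{1,\dots,N\}$ is a system
$$\dot\chi_i=\Phi_i(\chi_i,u_i,w_i),\qquad y_i=H_i(\chi_i,w_i)\in\mathbb R^d,$$
with locally Lipschitz data. The unknown constant $w_i$ lies in a nonempty closed, possibly unbounded, subset $W_i$ of a Euclidean space. The agent measures $y_i$ and possibly other locally Lipschitz functions of its state.

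**Costs.** The unknown function $f_i$ is $\mu_i$-strongly convex with $L_i$-Lipschitz gradient. Agent $i$ knows its own constants $0<\mu_i\le L_i$ and measures
$$g_i(t)=\nabla f_i(y_i(t))+b_i(t).$$
Here $b_i$ is an unknown drift of finite length. Fixed costs correspond to constant $b_i$. Let $y^*(t)$ minimize $\sum_i(f_i(y)+\langle b_i(t),y\rangle)$, and let $y^*=\lim y^*(t)$.

**Network.** Agent $j$ has a set $O_j$ of outgoing ports. The link $j\to i$ has a measurable, locally bounded weight $a_{ij}(t)\ge0$, which vanishes unless $i\in O_j$. Agent $j$ can send to $i$ when $a_{ij}(t)>0$. Each agent knows the current weights of its own links.

The *persistent graph* consists of the links with $\int_0^\infty a_{ij}=\infty$. The network is *uniformly connected* if there are $T>0$ and a strongly connected digraph on the agents whose links satisfy $\int_t^{t+T}a_{ij}\ge1$ for all $t$.

**Controllers.** Controllers are finite-dimensional, time-invariant and locally Lipschitz. The state of a controller, or the joint state of a distributed protocol, ranges over a fixed nonempty closed set that is forward invariant for all inputs. Initial states are arbitrary plant states together with arbitrary points of this set. GAS means Lyapunov stable and globally attractive.

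Let $G$ be a digraph made of available links.

- A protocol *solves the problem on $G$* if all solutions are bounded and $y_i\to y^*$ for all $i$. This must hold for all costs, drifts, parameters and initial states, and for every network with persistent graph $G$.
- It *stably solves the fixed-cost problem on $G$* if the same holds for constant $b$ and, on each constant network with graph $G$, the closed loop has a compact GAS set on which all $y_i=y^*$. These sets must remain bounded when $(w,b)$ ranges over a bounded set.

The corresponding single-agent notions concern a local controller with a reference input $r$.

- It is a *tracker* if, for every parameter, initial state and reference of finite length, the solution is bounded and $y-r\to0$.
- It is a *set-point regulator* if, for each constant $(r,w)$, the local loop has a compact GAS set $\mathcal A(r,w)$ on which $y=r$. These sets must remain bounded when $(r,w)$ ranges over a bounded set. A continuous family of GAS equilibria with $y=r$ is the main example.

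**Theorem 1 (separation).**

(a) The problem on $G$ is solvable if and only if $G$ is strongly connected and every agent has a tracker.

(b) Suppose each agent measures its own state. The fixed-cost problem on $G$ is stably solvable if and only if $G$ is strongly connected and every agent has a set-point regulator.

In both cases the optimizer (1)–(3) below works, with arbitrary gains $k_i>0$.

### 2.2 The optimizer

Put $\nu_i=\mu_i/2$ and $\nu=\sum_i\nu_i$. Agent $i$ stores $x_i,z_i\in\mathbb R^d$ and a scalar mass $m_i$. It uses $x_i$ as the reference for its local controller. The dynamics are
$$m_i\dot x_i=\sum_jF_{ij}(x_j-x_i)-\sigma_i,\qquad \dot z_i=\sigma_i,\qquad \dot m_i=\sum_j(F_{ij}-F_{ji}). \tag{1}$$
The measurement enters through a dead zone whose width is proportional to the tracking error:
$$v_i=g_i-\nu_iy_i-z_i,\qquad \sigma_i=k_i\big(|v_i|-2L_i|y_i-x_i|\big)_+\frac{v_i}{|v_i|}. \tag{2}$$
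We set $\sigma_i=0$ when $v_i=0$. This is a Lipschitz function of $(v_i,y_i-x_i)$.

The sender $j$ chooses the flow $F_{ij}$ from a scalar budget $\beta_{ij}$ kept for each port:
$$F_{ij}=a_{ij}\beta_{ij},\qquad \dot\beta_{ij}=s_j(\kappa_j-\beta_{ij})-F_{ij}, \tag{3}$$
where
$$\kappa_j=\frac{\nu_j}{4(|O_j|+1)},\qquad s_j=m_j-\frac{\nu_j}{2}-\sum_{i\in O_j}\beta_{ij}.$$
The message on a link is $(F_{ij},x_j)\in\mathbb R^{d+1}$. No agent needs a label, the number $N$, or any information about which links are persistent.

The state set $Z$ is defined by
$$0\le\beta_{ij}\le\kappa_j,\qquad s_j\ge0,\qquad \sum_im_i=\nu,\qquad\sum_i(m_ix_i+z_i)=0. \tag{4}$$
The purely local initialization $m_i=\nu_i$, $\beta_{ij}=0$, $z_i=-\nu_ix_i$ lies in $Z$.

The set $Z$ is invariant. The two sums are conserved by (1). The inequalities are preserved by (3) and by
$$\dot s_j=\sum_kF_{jk}-s_j\sum_{i\in O_j}(\kappa_j-\beta_{ij}). \tag{5}$$
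In particular, $\nu_i/2\le m_i\le\nu$.

On networks that are balanced at every time, one can drop (3) and take $F_{ij}=a_{ij}$ and $m_i\equiv\nu_i$. The proofs then apply without Lemma 8.

### 2.3 Further results

The function $h_i=f_i-\frac{\nu_i}{2}|\cdot|^2$ is $\nu_i$-strongly convex with $L_i$-Lipschitz gradient. For the analysis only, define $\xi_i$ by
$$\nabla h_i(\xi_i)=z_i-b_i.$$
Let $D(t)$ be the diameter of the set of $2N$ points $x_i(t),\xi_i(t)$.

**Theorem 2 (finite length).** There is a constant $C$, depending only on $N$ and the $\mu_i,L_i$, with the following property. Take any network, any gains, and any measurable locally bounded signals $y_i(t)$. Every solution of (1)–(3) in $Z$ satisfies $|x_i(t)-y^*(t)|\le CD(t)$ and, for $t_0\le t_1$,
$$D(t_1)+\int_{t_0}^{t_1}\Big(\sum_i(|\dot x_i|+|\sigma_i|)+\sum_{i,j}F_{ij}|x_i-x_j|\Big)\le C\Big(D(t_0)+\int_{t_0}^{t_1}\sum_i|\dot b_i|\Big).$$

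Since the $y_i$ are arbitrary, no plant can destabilize the optimizer. The feedback loop can therefore be analysed as a cascade.

**Theorem 3 (exponential convergence).** Let $b$ be constant and the network uniformly connected. Suppose that along a complete closed-loop solution, for some $\Gamma,\lambda>0$ and all $i$,
$$|y_i(t)-x_i(t)|\le Y(t):=\Gamma e^{-\lambda t}+\Gamma\int_0^te^{-\lambda(t-\tau)}\sum_j|\dot x_j(\tau)|\,d\tau. \tag{6}$$
Then $y_i\to y^*$ exponentially. No relation between $\Gamma$, $\lambda$, the gains and the network is required.

Every stable linear tracking loop with unit static gain satisfies (6).

The dead zone matters even for one agent. Take $f(y)=Ly^2/2$ and the tracking loop $y=(1+Ts)^{-3}x$. With $\sigma=kv$ in place of (2), the characteristic equation is
$$(1+s/k)(1+Ts)^3+L/\nu-1=0.$$
It has unstable roots if $L>9\nu$ and $T$ is large.

**Theorem 4 (general convex costs).** Suppose the agents measure their states, have set-point regulators, and know $N$ and their labels. There is a protocol with prescribed initial controller values and messages of size $O(Nd)$ that has the following property.

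Let the $f_i$ be convex with locally Lipschitz gradients, let $\sum_if_i$ have a minimizer, and let $b=0$. On every network with strongly connected persistent graph, and for all plant states and parameters, the solution is bounded and all outputs converge to one common minimizer. The protocol uses no constants of the costs, and senders need no knowledge of their outgoing links.

## 3. Proof of Theorem 2

In this section $c,C>0$ depend only on $N$ and the $\mu_i,L_i$. Differential relations hold almost everywhere.

### 3.1 The dead zone

**Lemma 5.** For every value of $y_i$,
$$\langle\sigma_i,x_i-\xi_i\rangle\ge\frac{\nu_i}{4L_i}|\sigma_i|\,|x_i-\xi_i|, \tag{7}$$
$$\nu_i|x_i-\xi_i|\le|\sigma_i|/k_i+3L_i|y_i-x_i|. \tag{8}$$
Moreover, $\sigma_i=0$ when $x_i=\xi_i$.

*Proof.* Drop the index. We have $v=\nabla h(y)-\nabla h(\xi)$. Cocoercivity and strong convexity give $\langle v,y-\xi\rangle\ge|v|^2/L$ and $|v|\ge\nu|y-\xi|$.

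If $\sigma\ne0$, then $|y-x|<|v|/(2L)$. Hence
$$\langle v,x-\xi\rangle\ge\frac{|v|^2}{2L}>0,\qquad |x-\xi|\le\frac{2|v|}{\nu}.$$
Since $\sigma$ is a positive multiple of $v$, this proves (7) and the last assertion.

For (8), combine $|\sigma|/k\ge|v|-2L|y-x|$ with $|v|\ge\nu|x-\xi|-L|y-x|$. ∎

### 3.2 The energy of a group of nodes

Form an auxiliary graph on $2N$ nodes. Node $i$ has position $p_i=x_i$, and node $i'$ has position $p_{i'}=\xi_i$. There are two kinds of edges:

- Each link $j\to i$ is an edge $e$ with flow $F_e=F_{ij}$ and *activity* $\alpha_e=F_{ij}|x_j-x_i|$.
- Each pair $\{i,i'\}$ is an edge $e$ with $F_e=0$ and $\alpha_e=|\sigma_i|$.

Let $\delta_e$ be the distance between the endpoints of $e$. Then $F_e\delta_e\le\alpha_e$, and $\alpha_e=0$ whenever $\delta_e=0$.

For a nonempty set $S$ of nodes, let $D_S$ be the diameter of its positions. Write $e\subset S$ if both endpoints of $e$ lie in $S$, and $e\in\partial S$ if exactly one does. Define the external input to $S$ by
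$$I_S=\sum_i|\dot b_i|+\sum_{e\in\partial S}(\alpha_e+D_SF_e).$$

Put $q_i=z_i-b_i$, and let $h_i^*$ be the convex conjugate of $h_i$. For $\zeta\in\mathbb R^d$ define
$$E_i(\zeta)=\tfrac12m_i|\zeta-x_i|^2,\qquad E_{i'}(\zeta)=h_i(\zeta)+h_i^*(q_i)-\langle q_i,\zeta\rangle .$$
Each $E_k$ is uniformly strongly convex in $\zeta$, and
$$c|\zeta-p_k|^2\le E_k(\zeta)\le C|\zeta-p_k|^2.$$
Let $E_S=\sum_{k\in S}E_k$, let $\zeta_S$ be its minimizer, and let $R_S=E_S(\zeta_S)^{1/2}$. The last bounds give
$$cD_S\le R_S\le CD_S,\qquad |p_k-\zeta_S|\le CD_S\quad(k\in S). \tag{9}$$

**Lemma 6.** Wherever $D_S>0$,
$$\dot R_S\le-c\sum_{e\subset S}\alpha_e\frac{\delta_e}{D_S}+CI_S. \tag{10}$$
There is also $K\ge1$, depending only on $N$ and the $\mu_i,L_i$, such that for all $S$, all $k\in S$ and all $t_0\le t_1$,
$$\max\{D_S(t_1),\,|p_k(t_1)-p_k(t_0)|\}\le K\Big(D_S(t_0)+\int_{t_0}^{t_1}I_S\Big). \tag{11}$$

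*Proof.* By strong convexity, $\zeta_S$ is a locally Lipschitz function of $(m,x,q)$. It is therefore locally absolutely continuous in time, and
$$\frac{d}{dt}R_S^2=(\partial_tE_S)(\zeta_S),\qquad |\dot\zeta_S|\le C|(\partial_t\nabla E_S)(\zeta_S)|.$$
Here $\partial_t$ is taken at fixed $\zeta$.

A link $j\to i$ contributes
$$F_{ij}\big(\tfrac12|x_i-\zeta|^2+\langle x_i-\zeta,x_j-x_i\rangle\big)$$
to $\partial_tE_i$, and $-\frac12F_{ij}|x_j-\zeta|^2$ to $\partial_tE_j$. These two terms sum to $-\frac12\alpha_e\delta_e$.

The edge $\{i,i'\}$ contributes $-\langle\sigma_i,x_i-\zeta\rangle$ to $\partial_tE_i$, and $\langle\sigma_i,\xi_i-\zeta\rangle$ to $\partial_tE_{i'}$. By (7), their sum is at most $-c\alpha_e\delta_e$. The only remaining term is $-\langle\dot b_i,\xi_i-\zeta\rangle$ in $\partial_tE_{i'}$.

At $\zeta=\zeta_S$, (9) bounds the contribution of an edge $e\in\partial S$ by $CD_S(\alpha_e+D_SF_e)$. Thus
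$$\frac{d}{dt}R_S^2\le-c\sum_{e\subset S}\alpha_e\delta_e+CD_SI_S,$$
which gives (10). Integrating from $t_0$, or from the last zero of $R_S$ if there is one, yields
$$R_S(t_1)\le R_S(t_0)+C\int_{t_0}^{t_1}I_S.$$

Next,
$$\partial_t\nabla E_i=\sum_jF_{ij}(\zeta-x_j)-\sum_jF_{ji}(\zeta-x_i)+\sigma_i,\qquad \partial_t\nabla E_{i'}=-\sigma_i+\dot b_i.$$
In the sum over $S$, the edges inside $S$ cancel. At $\zeta_S$ the other terms have total size at most $CI_S$. Hence $|\dot\zeta_S|\le CI_S$. These two bounds and (9) give (11). ∎

### 3.3 From energy to length

Inequality (10) controls only edges whose length is comparable to $D_S$. We reach the shorter edges by induction over clusters.

**Lemma 7.** For each $n\le2N$ there is $\Lambda_n$, depending only on $N$ and the $\mu_i,L_i$, such that for $|S|\le n$ and $t_0\le t_1$,
$$\int_{t_0}^{t_1}\sum_{e\subset S}\alpha_e\le\Lambda_n\Big(D_S(t_0)+\int_{t_0}^{t_1}I_S\Big).$$

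*Proof.* The case $n=1$ is trivial. Let $|S|=n\ge2$, and assume the result for smaller sets. Put $M=10K$ and $\eta=(nM)^{-n}$. Assume first that $D_S>0$ on $[t_0,t_1]$. We cut this interval into phases.

*Step 1: clusters.* Suppose a phase starts at time $\tau$, and let $\Delta=D_S(\tau)$. For $j=0,\dots,n-1$, put $\ell_j=\Delta(nM)^{-j}$. Join two nodes of $S$ if their distance at time $\tau$ is less than $\ell_j/n$. Let $\mathcal P_j$ be the resulting partition into components.

The blocks of $\mathcal P_j$ have diameter less than $\ell_j$, so $\mathcal P_0$ has at least two blocks. Each partition refines the previous one and has at most $n$ blocks. Hence $\mathcal P_j=\mathcal P_{j+1}$ for some $j$.

Fix this partition for the phase, and put $\ell=\ell_{j+1}$. Its blocks are proper subsets of $S$. They have diameters at most $\ell$ and mutual distances at least $M\ell$. Also
$$\eta\Delta\le\ell\le\Delta/M.$$

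Let $\Xi$ be the total activity of the edges that join different blocks. End the phase at the first time $\tau'$ with $\int_\tau^{\tau'}(\Xi+I_S)=\ell$, or at $t_1$ if that comes first.

*Step 2: the clusters stay apart.* Consider the initial part of the phase on which every block diameter is at most every distance between blocks. There, an edge joining a block $B$ to another block satisfies $D_BF_e\le\alpha_e$. Consequently
$$I_B\le I_S+2\Xi,\qquad \int I_B\le2\ell.$$
By (11), each block has diameter at most $3K\ell$, and each node moves by at most $3K\ell$. The distances between blocks therefore remain at least $(M-6K)\ell=4K\ell$. This strictly exceeds $3K\ell$, so by continuity these bounds hold throughout the phase.

*Step 3: activity in one phase.* Apply the induction hypothesis to each block, and add the edges between blocks:
$$\int_\tau^{\tau'}\sum_{e\subset S}\alpha_e\le(3n\Lambda_{n-1}+1)\ell. \tag{12}$$

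During the phase, $D_S\le\Delta+6K\ell\le2\Delta$. Every edge between blocks thus has $\delta_e/D_S\ge\eta$. By (10),
$$c\eta\int_\tau^{\tau'}\Xi\le R_S(\tau)-R_S(\tau')+C\int_\tau^{\tau'}I_S. \tag{13}$$

*Step 4: summation.* Every phase except possibly the last satisfies
$$\int_\tau^{\tau'}(\Xi+I_S)=\ell\ge\eta\min_{[t_0,t_1]}D_S>0.$$
All activities and $I_S$ are integrable on $[t_0,t_1]$, so there are finitely many phases.

Summing (13), the terms $R_S$ telescope. The sum of $\ell$ over all phases but the last is therefore at most $C(D_S(t_0)+\int_{t_0}^{t_1}I_S)$. For the last phase, $\ell\le D_S(\tau)$ obeys such a bound by (11). Summing (12) proves the claim when $D_S>0$.

In general, the edges inside $S$ have zero activity wherever $D_S=0$. The set $\{t\in(t_0,t_1):D_S(t)>0\}$ is a countable union of disjoint open intervals. Apply the estimate on compact subintervals of each, and pass to the limit. Since $D_S$ vanishes at every left endpoint other than $t_0$, summing over the intervals finishes the proof. ∎

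Now let $S$ be the set of all nodes. Then $D_S=D$ and $I_S=\sum_i|\dot b_i|$. Since $|\dot x_i|\le C\sum_e\alpha_e$, Lemma 7 and (11) give the integral estimate in Theorem 2.

By (4),
$$\nabla E_S(\zeta)=\sum_i\big(m_i\zeta+\nabla h_i(\zeta)+b_i-m_ix_i-z_i\big)=\sum_i(\nabla f_i(\zeta)+b_i).$$
Thus $\zeta_S=y^*(t)$, and (9) gives $|x_i-y^*(t)|\le CD$. This proves Theorem 2. ∎

## 4. Every persistent link carries infinite flow

A link might be available only when its sender has no spare mass. The budgets in (3) prevent this from blocking the link forever.

**Lemma 8.** If the persistent graph is strongly connected, then $\int_0^\infty F_{ij}=\infty$ on every persistent link. If the weights $a_{ij}$ are uniformly connected, so are the weights $F_{ij}$.

*Proof.* By (4), $0\le s_j\le\nu$ and $\sum_js_j\ge\nu/4$. By (5), for every bounded interval $J$,
$$\int_JF_{ij}\le\nu+\nu\int_Js_i. \tag{14}$$

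We claim that for $t_0\le t_1\le t_2$,
$$\int_{t_0}^{t_1}s_j\ge2\quad\text{and}\quad\int_{t_1}^{t_2}a_{ij}\ge1\quad\Longrightarrow\quad\int_{t_0}^{t_2}F_{ij}\ge\frac{\kappa_j}{4}. \tag{15}$$
Suppose the conclusion fails. The deficit $\gamma=\kappa_j-\beta_{ij}$ obeys $\dot\gamma=F_{ij}-s_j\gamma$. On $[t_1,t_2]$ we therefore have $\gamma\le\kappa_je^{-2}+\kappa_j/4\le\kappa_j/2$. So $F_{ij}\ge\kappa_ja_{ij}/2$ there, and $\int_{t_1}^{t_2}F_{ij}\ge\kappa_j/2$, a contradiction.

Some $s_j$ has infinite integral. By (15), each persistent link $j\to i$ then carries infinite flow. By (14), $s_i$ has infinite integral too. Strong connectivity spreads this conclusion to all agents and all persistent links.

Now assume uniform connectivity with period $T$, and let $j\to i$ be a link of the corresponding digraph. Cut $J$ into consecutive cycles, each made of a piece with $\int s_j=2$ followed by a piece of length $T$. Each cycle, and the final remainder, has $\int s_j\le2+\nu T$. Hence (15) and (14) give
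$$\int_JF_{ij}\ge c\int_Js_j-C,\qquad\int_Js_i\ge c\int_Js_j-C,$$
with $c,C>0$ independent of $J$.

Some agent has $\int_Js_j\ge\nu|J|/(4N)$. Following paths from that agent gives $\int_JF_{ik}\ge c'|J|-C'$ on every link of the digraph, again with constants independent of $J$. This is at least 1 when $|J|$ is large. ∎

## 5. From set-point regulation to tracking

Stability for each constant reference does not by itself ensure boundedness under a moving reference. A reference governor repairs this, even if no bound on $w$ is known.

**Lemma 9.** Let $\dot X=\Psi(X,r,w)$ be the closed loop of a set-point regulator, with $X$ measured. There is a locally Lipschitz function $\phi:[0,\infty)\to(0,1]$ such that the system
$$\dot X=\Psi(X,\rho,w),\qquad\dot\rho=\phi(|X|)\,\frac{r-\rho}{\max(1,|r-\rho|)} \tag{16}$$
has bounded solutions for every bounded continuous $r$. If $r\to r_\infty$, then $\rho\to r_\infty$, $X\to\mathcal A(r_\infty,w)$ and $y\to r_\infty$.

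*Proof.* Let $P_j=\{(\rho,w):|\rho|\le j,\ |w|\le j,\ w\in W\}$. Call a pair of positive integers $(j,k)$ *admissible* if $j\le k$ and all sets $\mathcal A(\rho,w)$ with $(\rho,w)\in P_j$ lie in $\{|X|<k-1\}$. For each $j$, this holds for all large $k$.

Fix an admissible pair. Every solution with constant $(\rho,w)\in P_j$ that starts on $|X|=k$ enters $|X|<k-1$ in finite time. By continuous dependence and compactness, there are $\phi_{jk}>0$ and $R_{jk}<\infty$ with the following property. A solution that starts with $|X|=k$ and $(\rho,w)\in P_j$, and has $|\dot\rho|\le\phi_{jk}$ while $|X|\ge k-1$, reaches $|X|=k-1$ without leaving $|X|\le R_{jk}$.

Choose $\phi$ positive, nonincreasing and piecewise linear, with $\phi\le1$ and $\phi(k-1)\le\phi_{jk}$ for all admissible pairs. This is possible because each $k$ imposes finitely many conditions.

If $r$ is bounded, then $|\rho|\le\max(|\rho(0)|,\sup|r|)$. So $(\rho,w)$ stays in some $P_j$. Take $k\ge|X(0)|$ with $(j,k)$ admissible. Whenever $|X|$ reaches $k$, it returns to $k-1$ without exceeding $R_{jk}$. Hence $X$ is bounded.

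It follows that $\dot\rho=c(t)(r-\rho)$ with $c(t)$ between two positive constants. So $r\to r_\infty$ implies $\rho\to r_\infty$. The $\omega$-limit set of $X$ is then compact and invariant for $\dot X=\Psi(X,r_\infty,w)$. A compact GAS set attracts compact sets uniformly, so it contains this limit set. Finally, $y=r_\infty$ on $\mathcal A(r_\infty,w)$. ∎

## 6. Proofs of Theorems 1 and 3

### Sufficiency in Theorem 1(a)

Give $x_i$ to the tracker of agent $i$ as its reference. By Theorem 2, $x_i$ and $z_i$ have finite length on the maximal interval of existence.

If that interval were bounded, we could extend $x_i$ by its limit to a finite-length reference on $[0,\infty)$. The tracker property would then keep all closed-loop states bounded, contradicting maximality. Thus the solution is complete and bounded, and $y_i-x_i\to0$.

All $x_i$ and $\xi_i$ converge. On a persistent link, Lemma 8 gives $\int F_{ij}=\infty$, while Theorem 2 gives $\int F_{ij}|x_i-x_j|<\infty$. So $x_i$ and $x_j$ have the same limit. By strong connectivity, all $x_i$ share one limit.

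Since $\sigma_i$ is integrable and $y_i-x_i\to0$, inequality (8) shows that $\xi_i$ has this limit too. Hence $D\to0$. Theorem 2 now gives $x_i\to y^*$, and so $y_i\to y^*$.

### Sufficiency in Theorem 1(b)

Lemma 9 turns each regulator into a tracker, so convergence follows from (a). Consider the set of closed-loop states with optimizer state in $Z$ and
$$x_i=\rho_i=y^*,\qquad z_i=\nabla h_i(y^*)+b_i,\qquad X_i\in\mathcal A_i(y^*,w_i).$$
It is compact, and it remains bounded when $(w,b)$ does. It is globally attractive by the preceding argument and Lemma 9.

It remains to prove stability. For a solution starting near this set, $D(0)$ is small. Theorem 2 keeps $x_i$ and $\xi_i$ near $y^*$ for all time. Since $\rho_i$ moves toward $x_i$, it also stays near $y^*$.

Now choose a small $\delta>0$. Solutions with $\rho_i\equiv y^*$ that start within $\delta$ of $\mathcal A_i(y^*,w_i)$ remain near that set, and are within $\delta/2$ of it at a common time $T>0$. If $\sup|\rho_i-y^*|$ is small enough, continuous dependence shows that the actual solution remains near the set on $[0,T]$ and is within $\delta$ of it at time $T$. Iterating proves stability.

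### Necessity in Theorem 1

Suppose a protocol solves the problem on $G$. Run it on the constant network with unit weights on $G$.

If $G$ is not strongly connected, some nonempty proper set of agents receives nothing from outside. Adding a nonzero linear term to an outside cost changes $y^*$ but leaves the trajectories in this set unchanged. This is a contradiction.

Next fix an agent $i$. Take $f_j(y)=\mu_j|y|^2/2$ and $b_j(t)=-\mu_jr(t)$ for all $j$. Then $g_j=\mu_j(y_j-r)$ and $y^*(t)=r(t)$.

Build a local controller for agent $i$ that contains the whole protocol and a simulated copy of every other plant, with some fixed $w_j\in W_j$. Its only inputs are $r$ and the measurements of agent $i$. In case (a), it is a tracker. In case (b), taking $r$ constant shows that it is a set-point regulator. ∎

### Proof of Theorem 3

Constants may now depend on all the data. Let $A=\sum_e\alpha_e$ and $U=D+Y$. Theorem 2 and the identity $\dot Y=-\lambda Y+\Gamma\sum_j|\dot x_j|$ give
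$$\int_t^\infty(A+Y)\le CU(t),\qquad\sup_{\tau\ge t}U(\tau)\le CU(t). \tag{17}$$

By Lemma 8, there are $T'$ and a strongly connected digraph whose links satisfy $\int_t^{t+T'}F_e\ge1$ for all $t$. On such a link,
$$\min_{[t,t+T']}\delta_e\le\int_t^{t+T'}F_e\delta_e\le\int_t^{t+T'}A.$$
Since $|\dot x_i|\le CA$, it follows that $\delta_e(t)\le C\int_t^{t+T'}A$. On the edges $\{i,i'\}$, (8) gives $\delta_e\le C(A+Y)$. Together these edges connect all $2N$ nodes, so
$$D(t)\le C\Big(A(t)+Y(t)+\int_t^{t+T'}A\Big).$$

Integrating and using (17) gives $J(t):=\int_t^\infty U\le CU(t)=-C\dot J(t)$. Hence $J$ decays exponentially. By (17), $U(t+1)\le C\int_t^{t+1}U\le CJ(t)$. Finally, $|y_i-y^*|\le CU$. ∎

## 7. Proof of Theorem 4

### 7.1 A relay

Suppose agent $j$ has a continuous signal $\psi(t)$. It sets $(\hat\psi_j,\omega_j)=(\psi(t),e^{-t})$, generating the second entry by $\dot\omega_j=-\omega_j$. Every other agent $k$ starts at $(0,1)$ and runs
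$$\frac{d}{dt}(\hat\psi_k,\omega_k)=\sum_la_{kl}(\omega_k-\omega_l)_+\big[(\hat\psi_l,\omega_l)-(\hat\psi_k,\omega_k)\big].$$
The coefficients are nonnegative and do not depend on $\psi$. By variation of constants, there is a nonnegative measure $P_k^t$ on $[0,t]$, of mass $\pi\le1$, such that
$$\hat\psi_k(t)=\int\psi\,dP_k^t,\qquad\omega_k(t)=1-\pi+\int e^{-\tau}\,dP_k^t(\tau). \tag{18}$$

Thus $\omega_k\ge0$. Also $\dot\omega_k=-\sum_la_{kl}(\omega_k-\omega_l)_+^2$, so $\omega_k$ converges. On a persistent link $l\to k$, its limit cannot exceed that of $\omega_l$. Following persistent paths from $j$ gives $\omega_k\to0$ for every $k$.

By (18), $\pi\to1$ and $P_k^t([0,T])\to0$ for each $T$. So the relay preserves boundedness, and if $\psi$ converges then every $\hat\psi_k$ converges to the same limit.

### 7.2 The protocol

Agent 1 stores $r\in\mathbb R^d$ and a tolerance $\varepsilon$, with $r(0)=0$ and $\varepsilon(0)=1$. It relays $r$. Each agent uses its copy as the reference in (16).

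Each agent $j$ relays $(1,y_j,|y_j|^2,g_j,|g_j|^2)$. Let $\pi_j$ be the mass of the corresponding measure at agent 1. Let $\mathbb E_j$ denote integration against that measure, divided by $\max(\pi_j,\frac12)$. For $j=1$, use the current values and $\pi_1=1$.

From the relayed moments, agent 1 computes
$$\hat g=\sum_j\mathbb E_jg_j,\qquad Q=\sum_j\mathbb E_j[1+|g_j|^2]\;\mathbb E_j|y_j-r(t)|^2.$$
It then runs
$$\dot r=-\theta\hat g,\qquad\dot\varepsilon=-\theta\varepsilon,\qquad\theta=(\varepsilon^2-Q)_+\prod_j(2\pi_j-1)_+.$$

### 7.3 Convergence

Let $f=\sum_jf_j$. When $\theta>0$, each $\mathbb E_j$ is an expectation and $\theta\le1$. Cauchy–Schwarz then gives
$$\mathbb E_j\big[(1+|g_j|)\,|y_j-r|\big]\le\sqrt2\,\varepsilon. \tag{19}$$

Take any minimizer $\bar y$, and put $\bar g_j=\nabla f_j(\bar y)$, so that $\sum_j\bar g_j=0$. Monotonicity of $\nabla f_j$ gives
$$\langle g_j-\bar g_j,r-\bar y\rangle\ge-(|g_j|+|\bar g_j|)\,|r-y_j|.$$
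Averaging and summing gives $\langle\hat g,r-\bar y\rangle\ge-C\varepsilon$ when $\theta>0$. Hence $\frac12|r-\bar y|^2+C\varepsilon$ is nonincreasing.

In particular, $r$ is bounded. By (18) and Lemma 9, all states are bounded and the solution is complete. Since $\varepsilon$ is monotone, $|r-\bar y|$ converges for every minimizer $\bar y$.

For any $p\in\mathbb R^d$, convexity at $y_j$ and at $r$ gives
$$f_j(p)\ge f_j(r)+\langle g_j,p-r\rangle-(|g_j|+|\nabla f_j(r)|)\,|y_j-r|.$$
Since $r$ is bounded, (19) yields
$$f(p)\ge f(r)+\langle\hat g,p-r\rangle-C'\varepsilon\qquad\text{when }\theta>0. \tag{20}$$
Letting $p$ range over the unit sphere about $r$ shows that $\hat g$ is bounded on $\{\theta>0\}$.

Suppose that $\int_0^\infty\theta<\infty$. Then $r$ converges to some $r_\infty$, and $\varepsilon\to\varepsilon_\infty>0$. By the relay property and Lemma 9, all $y_j\to r_\infty$. Therefore $Q\to0$ and $\pi_j\to1$, so $\theta\to\varepsilon_\infty^2>0$. This is a contradiction, and so $\int_0^\infty\theta=\infty$.

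Finally, (20) with $p=\bar y$ gives
$$\theta\,(f(r)-\min f)\le-\frac{d}{dt}\Big(\tfrac12|r-\bar y|^2+C'\varepsilon\Big).$$
The left side is therefore integrable, so $\liminf f(r)=\min f$. Some cluster point of $r$ is thus a minimizer. The distance from $r$ to that point converges, so $r$ converges to it. By the relay property and Lemma 9, every $y_j$ converges to it as well. ∎

## 8. Consequences and scope

**The agents of [1].** Step 1 in the proof of Theorem 1 of [1] gives a dissipation inequality for the local controller (after weighting the adaptation term by the high-frequency gain). Its supply is a constant times the squared reference velocity, provided the reference and its velocity are bounded. Insert the filter $\dot\rho=r-\rho$ before that controller. If $r$ has finite length, then $\dot\rho$ is bounded and integrable, so Barbalat's lemma shows that the result is a tracker. Theorem 1 therefore solves the problem for these agents on every network with strongly connected persistent graph, using measured gradients and no spectral information.

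**Other agents.** Every single-agent tracker or set-point regulator, in the sense of Section 2, now yields a distributed result. For example, a stabilizable and detectable linear agent $(A,B,C)$ has a tracker whenever $\begin{pmatrix}A&B\\C&0\end{pmatrix}$ has full row rank. Unstable zeros are allowed.

**Limits of the results.**

- The optimizer must start in $Z$, whereas the fixed-graph generator of [1] needs no initialization. Some such condition is unavoidable for a protocol that works for every network size. Otherwise two groups of agents would approach their own minimizers during each sufficiently long disconnection.
- In Theorems 1–3, senders know their outgoing weights. Without labels or some information of this kind, even averaging is impossible [19].
- Communication is continuous and undelayed while a link is active.
- The constant in Theorem 2 has not been optimized and grows rapidly with $N$. Theorem 4 uses a coordinating agent and gives no rate.

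## References

1. Y. Tang and X. Wang, Optimal output consensus for nonlinear multiagent systems with both static and dynamic uncertainties, *IEEE Trans. Automat. Control* 66 (2021), 1733–1740; arXiv:2001.00715.
2. J. Zhang, L. Liu, X. Wang and H. Ji, Distributed optimal output consensus of uncertain nonlinear multi-agent systems over unbalanced directed networks via output feedback, arXiv:2111.08482.
3. T. Liu, Z. Qin, Y. Hong and Z.-P. Jiang, Distributed optimization of nonlinear multiagent systems: a small-gain approach, *IEEE Trans. Automat. Control* 67 (2022), 676–691.
4. Reference-governed distributed safe gradient flow for safe optimal output agreement of multi-agent systems, arXiv:2607.02192.
5. A. Hauswirth, S. Bolognani, G. Hug and F. Dörfler, Timescale separation in autonomous optimization, arXiv:1905.06291.
6. G. Carnevale, N. Bastianello, L. Schenato, G. Notarstefano and R. Carli, Timescale separation through the lens of operator theory, arXiv:2608.02443.
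7. M. Bianchi and F. Dörfler, A stability condition for online feedback optimization without timescale separation, arXiv:2412.10964.
8. N. Yousefi and J. W. Simpson-Porco, Removing time-scale separation in feedback-based optimization via estimators, arXiv:2511.03903.
9. A. Nedić, A. Olshevsky and W. Shi, Achieving geometric convergence for distributed optimization over time-varying graphs, arXiv:1607.03218.
10. M. Li, G. Chesi and Y. Hong, Input-feedforward-passivity-based distributed optimization over jointly connected balanced digraphs, *IEEE Trans. Automat. Control* 66 (2021), 4117–4131.
11. A. Olshevsky, I. Paschalidis and A. Spiridonoff, Fully asynchronous push-sum with growing intercommunication intervals, arXiv:1802.08634.
12. M. Bürger, G. Notarstefano and F. Allgöwer, A polyhedral approximation framework for convex and robust distributed optimization, *IEEE Trans. Automat. Control* 59 (2014).
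13. S. S. Kia, J. Cortés and S. Martínez, Distributed convex optimization via continuous-time coordination algorithms with discrete-time communication, *Automatica* 55 (2015); arXiv:1401.4432.
14. J. Lu and C. Y. Tang, Zero-gradient-sum algorithms for distributed convex optimization: the continuous-time case, *IEEE Trans. Automat. Control* 57 (2012).
15. C. H. J. Pang, A dual ascent algorithm for asynchronous distributed optimization with unreliable directed communications, arXiv:1809.09516.
16. J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, *IEEE Trans. Automat. Control* 58 (2013).
17. B. Chazelle, A sharp bound on the s-energy and its applications to averaging systems, arXiv:1802.01207.
18. C. S. Güntürk and N. T. Thao, Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements, preprint, 2019.
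19. J. M. Hendrickx and J. N. Tsitsiklis, Fundamental limitations for anonymous distributed systems with broadcast communications, *Proc. Allerton Conference*, 2015.
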